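\documentclass[12pt]{article}
\usepackage[totalheight=23cm,totalwidth=17cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\DP}{\frac{\Delta\mathcal P_{\mathcal R}}{\mathcal P^{(0)}_{\mathcal R}}}

\title{\bf Anharmonic modulation of the scalar power spectrum from a heavy field and the sign of the Hubble parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oscillating heavy field modulates the scalar power spectrum through gravity. We compute the modulation in the two-field theory, with the exact anharmonic waveform, for $V\propto|\phi|^n$ and every real $n\geq2$. The result corrects the known single-field formula. In particular the quartic potential, previously found to leave no feature, produces narrow lines that are parametrically higher than the signal for any other $n$. We then treat a general potential on an expanding or contracting background, under an explicit condition on self-resonance. The amplitudes of the harmonics obey a sum rule from which the potential drops out. The modulation therefore determines the scale factor, including the sign of the Hubble parameter, even when the potential of the heavy field is unknown.
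\end{abstract}

\section{Introduction}\label{sec:intro}

Inflation explains the nearly scale-invariant spectrum of the curvature perturbation, but a matter-dominated contraction gives the same scaling~\cite{Wands}. Oscillatory features carry more information. A heavy field of constant mass resonates with each mode at a definite time, so the phase of the feature records the scale factor~\cite{Chen}. Such primordial standard clocks have been built into inflationary~\cite{CNW} and ekpyrotic~\cite{QCE} models, and are searched for in the CMB~\cite{search}.

The method assumes that the frequency of the clock is constant. Huang and Pi~\cite{HP} considered instead a gravitationally coupled field with
\be\label{V}
V(\phi)=\frac1n m^{4-n}|\phi|^n ,
\ee
whose frequency drifts with its amplitude. They found a modulation with phase proportional to $k^s$, where
\be\label{s}
s=\frac{3n-6}{2n-8}.
\ee
Let $\Omega$ be the initial energy fraction of $\phi$, let $\mu\gg1$ be its initial angular frequency in Hubble units, and put $\kappa=k/(\mu k_*)$, where $k_*$ is the initial comoving Hubble scale. For integer $n$ their amplitude is $(\Omega/\epsilon)\mu^{1/2}\kappa^{9s/2-3}$ for $n<4$, zero for $n=4$, and $(\Omega/\epsilon)\mu^{-3/2}\kappa^{5s/2-3}$ for $n>4$, where $\epsilon$ is the slow-roll parameter of the inflaton. They concluded that the case $n>4$ cannot be told apart from a standard clock in a contracting universe, and argued that correlation functions cannot determine the sign of $H$ at all.

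That calculation replaces the oscillation by a cosine and uses the single-field equation for the curvature perturbation. For a quadratic potential during inflation the second step is known to fail. Noumi and Yamaguchi~\cite{NY} showed that the single-field resonance is cancelled by the isocurvature mode, and Gao, Langlois and Mizuno~\cite{GLM} computed the smaller resonance that remains. On the degeneracy, Dom\`enech, Rubio and Wons~\cite{DRW} showed that time-dependent masses can reproduce the phase of any power-law scenario. They also observed, using the single-field equation, that the envelope separates some of their models from a standard clock. Wang, Wang and Zhu~\cite{WWZ} made a similar observation for quantum clocks. These are comparisons between specified models, and they leave open whether the scale factor can be recovered from a clock with an unknown potential.

We obtain two results. The first is the two-field spectrum for the model of~\cite{HP}. For every real $n\geq2$ with $n\neq4$,
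\be\label{intro1}
\DP\simeq-\frac{3n\sqrt\pi\;\Omega\,\mu^{-3/2}}{2\sqrt{2(n+2)|n-4|}}
\sum_j\frac{b_j}{j^{3/2}}\Big(\frac\kappa j\Big)^{\frac52s-3}
\sin\Big[\frac{2j\mu}{s}\Big(\frac\kappa j\Big)^s+\text{phase}\Big],
\ee
where the $b_j$ are the Fourier coefficients of the kinetic energy of $\phi$. There is no factor $1/\epsilon$, and the same envelope holds on both sides of $n=4$. At $n=4$ there are lines of height $\sim\Omega/\mu$ at the integers $\kappa=j$.

The second result holds for a general potential and background. If $\Phi(k)$ is the phase of the fundamental and $A_j(k)$ are the amplitudes of the harmonics, defined in Eq.~\eqref{general}, then
\be\label{intro2}
\tau=-\frac12\frac{d\Phi}{dk},\qquad
a^2(\tau)\propto\frac{|d^2\Phi/dk^2|^{1/2}}{\sum_jA_j(k)} ,
\ee
where $\tau$ is conformal time. The potential does not appear, because the adiabatic invariant of the oscillation takes over the role of the constant mass.

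Section~\ref{sec:bgd} solves the background, and section~\ref{sec:pert} computes the spectrum for the monomial potential. Section~\ref{sec:gen} treats general backgrounds and derives Eq.~\eqref{intro2}. We discuss the scope of the results in section~\ref{sec:con}. The appendices contain the error estimates and the integrals. We set $m_{\rm Pl}=1$ and work in linear perturbation theory.

\section{Background evolution and the harmonics of the kinetic energy}\label{sec:bgd}

We take two canonical fields with potential $U(\chi)+V(\phi)$, where $\chi$ is light and drives the background:
\be\label{bg}
\ddot\chi+3H\dot\chi+U_\chi=0,\qquad
\ddot\phi+3H\dot\phi+V_\phi=0,\qquad
\dot H=-\tfrac12(\dot\chi^2+\dot\phi^2).
\ee
The potential $V$ is even, with $V(0)=0$ and $V_\phi>0$ for $\phi>0$. It is either smooth or of the form~\eqref{V}. As in~\cite{HP}, the heavy field is released from rest at $\phi_*$ at time $t_*$. We write $\rho=\frac12\dot\phi^2+V$ and $\cH=aH$, and a prime denotes $d/d\tau$.

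We use the action and angle variables of the undamped oscillator,
\be
I=\frac1{2\pi}\oint\dot\phi\,d\phi,\qquad \omega(I)=\frac{d\rho}{dI},
\ee
with the angle $\theta$ equal to zero at a turning point. The parameters are
\be
\mu=\frac{\omega_*}{|H_*|},\qquad \Omega=\frac{\rho_*}{3H_*^2}\leq\frac12,\qquad
k_*=a_*|H_*|,\qquad \kappa=\frac{k}{\mu k_*}.
\ee
All estimates refer to large $\mu$, with the shape of $V$ fixed and $\kappa$ in a fixed compact subset of $(0,\infty)$.

The average of $\dot\phi^2$ over $\theta$ is $I\omega$. Since $\dot\phi^2$ is even and $\pi$-periodic in $\theta$, we have exactly
\be\label{g}
\dot\phi^2=I\omega\,(1-g),\qquad g=\sum_{j\geq1}b_j(I)\cos2j\theta .
\ee
The kinetic energy is non-negative and vanishes at the turning point. Hence, for every potential and every amplitude,
\be\label{sumrule}
\sum_{j\geq1}b_j=\max_\theta g=1 .
\ee

It is well known that $a^3I$ is an adiabatic invariant~\cite{Turner,MRZ}. We also need the phase to better than order unity. Appendix~\ref{app:avg} shows that, over a bounded number of Hubble times,
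\be\label{adiab}
I=\frac{J}{a^3}\big[1+O(\mu^{-1})\big],\qquad
\theta=\bar\theta+O(\mu^{-1}),\qquad
\bar\theta\equiv\int_{\tau_*}^\tau\nu\,d\tau,\qquad \nu\equiv a\,\omega(J/a^3),
\ee
where $J=a_*^3I_*$ is constant and $a$ is the exact scale factor. Therefore
\be\label{kin}
\phi'^2=\frac{J\nu}{a^2}\Big[1-\sum_jb_j\cos2j\bar\theta+O(\mu^{-1})\Big].
\ee

For the monomial potential, scaling gives $\rho\propto I^{2n/(n+2)}$. With $x=a_*/a$ it follows that
\be\label{scaling}
I\omega=\frac{2n}{n+2}\rho,\qquad \rho\simeq\rho_*x^{3+q},\qquad \omega\simeq\omega_*x^q,\qquad
q\equiv\frac{3(n-2)}{n+2}.
\ee
The period integral gives
\be
\omega_*=c_n\sqrt{m^{4-n}\phi_*^{n-2}},\qquad
c_n=\sqrt{\frac{\pi}{2n}}\frac{\Gamma(\frac12+\frac1n)}{\Gamma(1+\frac1n)},
\ee
so our $\mu$ is $c_n$ times that of~\cite{HP}. (For $n=4$, read $m^{4-n}$ as the quartic coupling.) The $b_j$ are now pure numbers. In terms of $y=\phi/\phi_{\rm amp}$, where $\phi_{\rm amp}$ is the amplitude of the oscillation,
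\be\label{bj}
b_j=-2\,\frac{\int_0^1\sqrt{1-y^n}\,\cos[2j\theta(y)]\,dy}{\int_0^1\sqrt{1-y^n}\,dy},\qquad
\theta(y)=c_n\sqrt{\frac n2}\int_y^1\frac{d\tilde y}{\sqrt{1-\tilde y^n}} .
\ee
They fall at least as fast as $j^{-3}$, because $\partial_\theta^2|y|^n$ has bounded variation for $n\geq2$. For $n=2$ only $b_1=1$ survives. For $n=4$ and $n=6$, appendix~\ref{app:int} gives
\be\label{b46}
b_j^{(n=4)}=\frac{16\,c_4^4\,j^3}{\sinh\pi j},\qquad
b_j^{(n=6)}=\frac{4\sqrt3\,c_6^3\,j^2}{2\cosh(\pi j/\sqrt3)+(-1)^j}.
\ee
The first values are $0.714,\ 0.246,\ 0.036,\ 0.004$ and $0.545,\ 0.299,\ 0.113,\ 0.033,\ 0.008,\ 0.002$ respectively, in agreement with Eq.~\eqref{sumrule}.

\section{Modulations of the scalar power spectrum}\label{sec:pert}

In this section the universe inflates and $V$ is the monomial~\eqref{V}. In the flat gauge the variables $v_A=a\,\delta\phi_A$, with $\phi_A=(\chi,\phi)$, obey~\cite{GWBM}
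\be\label{flat}
v_A''+\Big(k^2-\frac{a''}{a}\Big)v_A+a^2\sum_BM_{AB}v_B=0,\qquad
M_{AB}=(U+V)_{,AB}-\frac1{a^3}\frac{d}{dt}\Big(\frac{a^3\dot\phi_A\dot\phi_B}{H}\Big).
\ee
Following~\cite{GLM}, we stay in the basis of the light and heavy fields. We evaluate the curvature perturbation at late times, when $\dot\phi$ is negligible compared with $\dot\chi$ and $\cR=Hv_\chi/(a\dot\chi)$.

The coefficients of Eq.~\eqref{flat} are regular as $\dot\chi\to0$, so the relative modulation contains no term of order $\Omega/\epsilon$. Such a term appears in~\cite{HP} because the single-field equation omits the isocurvature source of $\cR$. We work at leading order in slow roll, by which we mean that the slow-roll parameters of $U$ tend to zero at fixed $\Omega$ and $\mu$. Finite $\epsilon$ is considered in section~\ref{sec:gen}. In this limit $M_{\chi\chi}$ and $M_{\chi\phi}$ vanish, $U=3H_0^2$ is constant, and $a''/a=2\cH^2-\frac12\phi'^2$. Placing future infinity at $\tau=0$, we find
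\be\label{eom}
v_\chi''+\Big(k^2-\frac2{\tau^2}+W\Big)v_\chi=0,\qquad
W=\frac12\phi'^2-D,\qquad D=2\Big(\cH^2-\frac1{\tau^2}\Big).
\ee
This is also the equation of the tensor modes. At leading order in slow roll the scalar and tensor spectra therefore have the same relative modulation.

At $\tau_*$ we match $v_\chi$ and its derivative to the Bunch--Davies mode
\be
u_0=\frac{e^{-ik\tau}}{\sqrt{2k}}\Big(1-\frac{i}{k\tau}\Big).
\ee
Writing $v_\chi=\alpha u_0+\beta u_0^*$ and varying the constants gives
\be\label{ab}
\alpha'=-iWu_0^*v_\chi,\qquad \beta'=iWu_0v_\chi .
\ee
At late times $u_0^*/u_0\to-1$, so $\mathcal P_\cR=|\alpha-\beta|^2\,\mathcal P_\cR^{(0)}$ with $\mathcal P_\cR^{(0)}=H_0^2/(8\pi^2\epsilon)$. The first iterate of Eq.~\eqref{ab} gives the relative correction $2\,{\rm Im}\int Wu_0^2\,d\tau$. Appendix~\ref{app:born} bounds the higher iterates, the term $D$ and the late-time evolution, including the stage after $\phi$ stops oscillating. The outcome is
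\be\label{sine}
\DP=-\frac1{2k}\int_{\tau_*}^0\phi'^2\sin(2k\tau)\,d\tau+O(\Omega\mu^{-2}).
\ee

We now insert Eq.~\eqref{kin} and set $H=H_*$, which costs a further $O(\Omega^2)$. Then
\be
\tau=-\frac{x}{k_*},\qquad \bar\theta=\mu\,\frac{1-x^q}{q},\qquad
\frac{J\nu}{a^2}=\frac{6n}{n+2}\,\Omega k_*^2\,x^{1+q}.
\ee
The integrand contains the phases $2\mu\kappa x$ and $2\mu\kappa x\pm2j\bar\theta$. Only those with the upper sign can be stationary. The others contribute $O(\Omega\mu^{-2})$ after one integration by parts, since $x^{1+q}/(\kappa+jx^{q-1})$ is monotonic and bounded by $1/\kappa$ for $j\geq0$. We arrive at the first main result,
\be\label{main}
\boxed{\ \DP=-\frac{3n}{2(n+2)}\frac{\Omega}{\mu\kappa}\sum_{j\geq1}b_j\int_0^1dx\,x^{1+q}
\sin\Big[2\mu\Big(\kappa x+j\,\frac{1-x^q}{q}\Big)\Big]+O\Big(\frac{\Omega}{\mu^2}+\Omega^2\Big).\ }
\ee
It holds for every real $n\geq2$, uniformly through $n=4$. Under the assumption $\Omega\mu^2\ll\epsilon$ of~\cite{HP} the $\Omega^2$ term is negligible. For larger $\Omega$ one keeps the exact $a(\tau)$ in Eqs.~\eqref{kin} and~\eqref{sine}.

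For $n\neq4$ the phase is stationary at $x_j=(\kappa/j)^{s-1}$, where $s=q/(q-1)$ is the index~\eqref{s}. This point lies in $(0,1)$ for $j<\kappa$ if $n<4$, and for $j>\kappa$ if $n>4$. Restricting the sum to these $j$, and keeping $\kappa$ away from the integers, we obtain (appendix~\ref{app:int})
\begin{align}\label{mainSP}
\DP={}&-\frac{3n}{2}\sqrt{\frac{\pi}{2(n+2)|n-4|}}\;\frac{\Omega}{\mu^{3/2}}
\sum_j\frac{b_j}{j^{3/2}}\Big(\frac\kappa j\Big)^{\frac52s-3}\nonumber\\
&\times\sin\Big[2j\mu\Big(1+\frac{(\kappa/j)^s-1}{s}\Big)+\frac\pi4\sgn(4-n)\Big]
+O\Big(\frac{\Omega}{\mu^2}+\Omega^2\Big).
\end{align}
This confirms the running $k^s$ of the phase found in~\cite{HP}. The amplitude and the harmonic content are different, as the following cases show.

\subsection{$n=2$ case}

The limit $s\to0$ gives, for $\kappa>1$,
\be
\DP\simeq-\frac{3\sqrt\pi}{4}\frac{\Omega}{\mu^{3/2}}\,\kappa^{-3}\sin\Big[2\mu(1+\ln\kappa)+\frac\pi4\Big].
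\ee
This case is known and serves as a check. It agrees with Eq.~(3.26) of~\cite{GLM}, where a turn by an angle $\Delta\theta$ gives $3\Omega=\epsilon\,(\Delta\theta)^2$. Their overall sign is opposite, as it should be, because their field starts at maximal speed rather than at rest.

\subsection{$n=3$ case}

Here $s=-3/2$, and
\be
\DP\simeq-\frac92\sqrt{\frac{\pi}{10}}\frac{\Omega}{\mu^{3/2}}\,\kappa^{-27/4}\sum_{j<\kappa}b_j\,j^{21/4}
\sin\Big[\frac{10j\mu}{3}-\frac{4j\mu}{3}\Big(\frac j\kappa\Big)^{3/2}+\frac\pi4\Big].
\ee
Each harmonic has the envelope $k^{-27/4}$, in place of the $k^{-39/4}$ of~\cite{HP}. The third derivative of $|y|^3$ jumps at $y=0$, so $|b_j|\propto j^{-4}$ at large $j$ and the terms grow like $j^{5/4}$. At large $\kappa$ the signal is therefore dominated by high harmonics.

\subsection{$n=4$ case}

For $q=1$ the phase in Eq.~\eqref{main} is linear in $x$. It has no isolated stationary point, but at $\kappa=j$ it is constant on the whole interval. Thus
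\be\label{n4}
\DP\simeq-\frac{16c_4^4\,\Omega}{\mu\kappa}\sum_{j\geq1}\frac{j^3}{\sinh\pi j}\;
{\rm Im}\Big[e^{2ij\mu}L\big(2\mu(\kappa-j)\big)\Big],
\ee
with the line profile
\be
L(z)=\int_0^1x^2e^{izx}dx=\frac{e^{iz}(2i+2z-iz^2)-2i}{z^3},\qquad L(0)=\frac13 .
\ee
There is a line at each $k=j\mu k_*$, with width $\Delta k\sim k_*$ and peak envelope $b_j\Omega/(3j\mu)$. For the first line this is $0.24\,\Omega/\mu$. The quartic signal exceeds that of any other fixed $n$ by a factor of order $\sqrt\mu$, because the resonant modes never leave resonance. A singular case of this kind was noticed for time-dependent masses in~\cite{DRW}, but was not computed there.

\subsection{$n>4$ case}

Now $s>3/2$, and the $j$th harmonic grows with $k$ until it ends at $\kappa=j$. For $n=6$, with $b_j$ from Eq.~\eqref{b46},
\be\label{n6}
\DP\simeq-\frac{9\sqrt{2\pi}}{8}\frac{\Omega}{\mu^{3/2}}\,\kappa^{9/2}\sum_{j>\kappa}\frac{b_j}{j^6}
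\sin\Big[\frac{2\mu\kappa^3}{3j^2}+\frac{4j\mu}{3}-\frac\pi4\Big].
\ee
The modulation continues beyond $k=\mu k_*$, where it is carried by the harmonics $j\geq2$.

\section{General backgrounds and the sign of the Hubble parameter}\label{sec:gen}

To compare inflation with contraction we must give up slow roll, and the mixing of the two fields then has to be controlled. Consider an episode $\tau_*\leq\tau\leq\tau_f$ that lasts a bounded number of Hubble times, with $H$ of either sign and a general $V$. In units $a_*=|H_*|=1$ we assume that $a^{\pm1}$, $H$ and $(\omega/\mu)^{\pm1}$ are bounded, and that
\be\label{hyp}
\dot\chi=O(\epsilon^{1/2}),\qquad \frac{d^lU}{d\chi^l}=O(\epsilon^{1-l/2})\quad(l=1,\dots,4).
\ee
The constant $\epsilon$ may be small or of order one. These conditions cover slow-roll inflation and the power-law backgrounds driven by an exponential potential.

\subsection{The modulation imprinted by an episode}

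In the flat gauge the mixing $M_{\chi\phi}$ grows with $\mu$. In the Newtonian gauge it does not. There the field equations and the constraints on the metric potential $\Psi$ are~\cite{MFB,GWBM}
\begin{gather}
\delta\phi_A''+2\cH\delta\phi_A'+\big[k^2+a^2(U+V)_{,AA}\big]\delta\phi_A=4\phi_A'\Psi'-2a^2(U+V)_{,A}\Psi,\\
\dot\Psi+H\Psi=\frac12\sum_A\dot\phi_A\delta\phi_A,\qquad
\Big(\frac{k^2}{a^2}+\dot H\Big)\Psi=\frac12\sum_A\big(\ddot\phi_A\delta\phi_A-\dot\phi_A\delta\dot\phi_A\big).
\end{gather}
We use the first constraint to eliminate $\Psi'$ and the second to eliminate $\Psi$. With $u=a\,\delta\chi$, $w=a\,\delta\phi$ and $\psi=a\Psi$, this gives the exact closed system
\begin{align}
u''+\Big(k^2-\frac{a''}a+a^2U_{\chi\chi}\Big)u&=2\chi'(\chi'u+\phi'w)+2\chi''\psi,\label{ueq}\\
w''+\Big(k^2-\frac{a''}a+a^2V_{\phi\phi}\Big)w&=2\phi'(\chi'u+\phi'w)+2\phi''\psi,\label{weq}\\
\psi&=\frac{\chi''u-\chi'u'+\phi''w-\phi'w'}{2k^2-\chi'^2-\phi'^2}.
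\end{align}

\paragraph{The mixing.}
Let $\|u\|^2=|u|^2+|u'|^2/k^2$. We have $\chi',\chi''=O(\sqrt\epsilon)$, $\phi'=O(\sqrt\Omega)$, $\phi''=O(\mu\sqrt\Omega)$ and $k\sim\mu$. The terms containing $w$ in Eq.~\eqref{ueq} are therefore $O(\sqrt{\epsilon\Omega})\|w\|$, and those containing $u$ in Eq.~\eqref{weq} are $O(\sqrt{\epsilon\Omega})\|u\|$.

Let $G\geq1$ be the largest factor by which Eq.~\eqref{weq}, with $u=0$, can amplify $\|w\|$ between two times in the episode. The corresponding factor for Eq.~\eqref{ueq} with $w=0$ is $O(1)$, since that equation reads $u''+k^2u=O(\|u\|)$. Let $u_d$ solve this decoupled equation with the same initial data as $u$. A source $f$ acting for a time $d\tau$ changes the norm by at most $|f|d\tau/k$. Duhamel's formula thus gives, with $\gamma=C\sqrt{\epsilon\Omega}/\mu$ and a constant $C$,
\be\label{duhamel}
\sup\|w\|\leq G\big(\|w(\tau_*)\|+\gamma\sup\|u\|\big),\qquad \sup\|u-u_d\|\leq\gamma\sup\|w\| .
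\ee
The quantum state contains two independent modes, each of initial norm $O(k^{-1/2})$. The light mode starts with $\|w\|=0$, and the heavy mode starts with $\|u\|=0$. For $\gamma^2G\leq1/2$, Eq.~\eqref{duhamel} gives $\|u-u_d\|=O(\gamma^2Gk^{-1/2})$ for the first and $\|u\|=O(\gamma Gk^{-1/2})$ for the second. The two add in quadrature, so the mixing changes the power of the light field by a relative amount $O(\epsilon\Omega G^2\mu^{-2})$. Initial cross admixtures of relative size $\gamma$, which arise if the vacuum is defined in the flat gauge, leave this estimate unchanged.

\paragraph{The light field.}
The equation for $u_d$ is
\be\label{ud}
u_d''+\Big(k^2+\frac12\phi'^2+S\Big)u_d=\frac{2\chi''(\chi''u_d-\chi'u_d')}{2k^2-\chi'^2-\phi'^2},\qquad
S=a^2U_{\chi\chi}-2\cH^2-\frac32\chi'^2 .
\ee
The heavy field affects the variables $(a,\cH,\chi,\chi')$ only through the last term of $\cH'=\cH^2-\frac12\chi'^2-\frac12\phi'^2$. Define a reference universe by deleting this term and matching these variables at $\tau_f$. It is the single-field universe with potential $U+\rho(\tau_f)$, and we assume that it obeys the same bounds. By Gronwall's inequality the two backgrounds, and their first derivatives, differ by $O(\Omega)$ when $\chi$ is measured in units of $\sqrt\epsilon$. Hence $S-S_0$ and $(S-S_0)'$ are $O(\Omega)$, where the subscript $0$ refers to the reference universe. The right-hand side of Eq.~\eqref{ud} differs from its reference form by $O(\Omega/\mu)\|u_d\|$.

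Let $u_0=e^{-ik\tau}[1+O(\mu^{-1})]/\sqrt{2k}$ now denote the vacuum mode of the reference universe. Write $u_d=\alpha u_0+\beta u_0^*$, with $\alpha=1$ and $\beta=0$ at $\tau_*$. Variation of the constants first gives $\alpha-1,\beta=O(\Omega/\mu)$, and then
\be
\alpha'=-\frac{i\widetilde W}{2k}+O(\Omega\mu^{-2}),\qquad
\beta'=\frac{i\widetilde W}{2k}e^{-2ik\tau}+O(\Omega\mu^{-2}),\qquad
\widetilde W=\frac12\phi'^2+S-S_0 .
\ee
Since $\widetilde W$ is real, $|\alpha|^2=1+O(\Omega\mu^{-2})$. One integration by parts shows that $S-S_0$ contributes $O(\Omega\mu^{-2})$ to $\beta$.

We define the modulation imprinted by the episode by propagating the light field from $\tau_f$ onward in the reference universe. If $u_0$ evolves into the final curvature perturbation $\cR_0$, then $u_d$ evolves into $\alpha\cR_0+\beta\cR_0^*$. Writing $\cR_0^*/\cR_0=-e^{i\delta}$, we obtain
\be\label{episode}
\DP=-\frac1{2k}\int_{\tau_*}^{\tau_f}\phi'^2\sin(2k\tau-\delta)\,d\tau+O\Big(\frac{\Omega\,(1+\epsilon G^2)}{\mu^2}\Big).
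\ee
The same argument applies to the tensor modes, with $S=\frac12\chi'^2-2\cH^2$, their own phase $\delta$, and no term in $G$.

For a power-law reference universe ending at $\tau=0$, the Mukhanov--Sasaki mode is proportional to $e^{i\pi(2\ell+1)/4}\sqrt{-\tau}\,H^{(1)}_\ell(-k\tau)$, with spectral index $n_s-1=3-2\ell$. Its late-time phase gives $\delta=\frac\pi2(n_s-1)$. So $\delta$ is fixed by the measured tilt, in the same way for expansion and contraction. Below we take $\delta$ to be a known constant and place the episode at $\tau<0$.

\paragraph{Self-resonance.}
The resonant signal is of order $\Omega\mu^{-3/2}$ or larger, so the mixing is negligible when
\be\label{cond}
\epsilon\,G^2\ll\sqrt\mu .
\ee
With $u=0$, Eq.~\eqref{weq} reads $w''+(k^2+a^2V_{\phi\phi})w=O(\|w\|)$. For a quadratic potential the energy $|w'|^2+(k^2+a^2m^2)|w|^2$ changes at a relative rate $O(1)$. Hence $G=O(1)$, and Eq.~\eqref{cond} holds on every background considered here.

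For a quartic potential, Eq.~\eqref{adiab} shows that the equation differs by $O(\mu)\|w\|$ from a Lam\'e equation. Its only instability band is $3/2<c_4^2\kappa^2<\sqrt3$~\cite{GKLS}, that is $1.446<\kappa<1.553$. Outside the closure of this band the Lam\'e solutions are bounded, and Gronwall's inequality gives $G=O(1)$. In particular Eq.~\eqref{cond} holds at all the lines $\kappa=j$.

For other potentials Gronwall's inequality gives only $G\leq e^{C\mu}$, and exponential growth does occur for modes that cross an instability band. Equation~\eqref{cond} is then an assumption. At fixed $\mu$ it is satisfied for sufficiently small $\epsilon$.

\subsection{The sum rule}

Suppose that $|\nu'|$ is bounded below by a constant times $\mu$. Let $\tau_k$ be the time at which $\nu=k$, and define
\be\label{PhiA}
\Phi(k)=2\big[\bar\theta(\tau_k)-k\tau_k\big],\qquad
A_j(k)=\frac{\sqrt\pi\,J\,b_j}{4a^2\sqrt{|\nu'|}}\bigg|_{\tau_k}.
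\ee
Insert Eq.~\eqref{kin} into Eq.~\eqref{episode}. The resonant part of the $j$th harmonic is
\be\label{jth}
-\frac{J}{4k}\int_{\tau_*}^{\tau_f}\frac{\nu\,b_j}{a^2}\sin\big(2j\bar\theta-2k\tau+\delta\big)\,d\tau ,
\ee
whose phase is stationary at $\tau_{k/j}$. Summing over the $j$ for which this time lies in the episode, and keeping it away from the end points, we get
\be\label{general}
\DP=-\sum_j\frac{A_j(k/j)}{j^{3/2}}\sin\Big[j\,\Phi(k/j)+\delta+\frac\pi4\sgn\nu'\Big]
+O\Big(\frac{\Omega\,(\ln\mu+\epsilon G^2)}{\mu^2}\Big).
\ee
For a monomial in de Sitter space this reproduces Eq.~\eqref{mainSP}.

Because the phase is stationary at $\tau_k$,
\be\label{Legendre}
\Phi_k\equiv\frac{d\Phi}{dk}=-2\tau_k,\qquad \Phi_{kk}=-\frac2{\nu'} .
\ee
At a given $k$ the harmonics oscillate with the distinct frequencies $2|\tau_{k/j}|$, so they can be separated. The sign of $\Phi$ is fixed by $\tau_k<0$, and $\sgn\nu'=-\sgn\Phi_{kk}$. The spectrum thus determines $\Phi$ and the $A_j$ up to the replacement $\Phi\to\Phi+\pi$, $A_j\to(-1)^jA_j$. The combination
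\be
\Sigma(k)=\max_\vartheta\sum_jA_j(k)\cos j\vartheta
\ee
is insensitive to this replacement. By Eq.~\eqref{sumrule} it equals $\sum_jA_j=\sqrt\pi J/(4a^2\sqrt{|\nu'|})$. Eliminating $\nu'$ with Eq.~\eqref{Legendre} gives the second main result,
\be\label{recon}
\boxed{\ a^2\Big(\tau=-\frac12\Phi_k\Big)=\frac{\sqrt{2\pi}\,J}{8}\;\frac{\sqrt{|\Phi_{kk}|}}{\Sigma(k)}.\ }
\ee
Apart from the constant $J$, the right-hand side is read off from the spectrum. Two models of this class with the same leading modulation therefore have the same $a(\tau)$ during the episode, up to normalization, whatever their potentials are. In particular they have the same sign of $H$. If only the first $j_0$ harmonics are used, the relative error in $\Sigma$ is at most $\sum_{j>j_0}|b_j|$.

The potential is then determined as well. With the convention $\sum_jA_j=\Sigma$ we have $b_j=A_j/\Sigma$, which gives $g(\theta)$. At the time $\tau_k$, Eq.~\eqref{g} reads
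\be
\Big(\frac{\partial\phi}{\partial\theta}\Big)^2=\frac{J}{a^2k}(1-g),\qquad
V(\phi_{\rm amp})-V(\phi)=\frac{Jk}{2a^4}(1-g).
\ee
Since $J/a^2$ is known from Eq.~\eqref{recon}, these relations give $V(\phi)$ for $|\phi|\leq\phi_{\rm amp}$, up to an overall factor.

The quartic potential has $\nu'=0$ on every background and must be treated separately. In that case Eq.~\eqref{jth} shows that the profile of each line is the imaginary part of a constant times the Fourier transform of $a^{-2}(\tau)$. Since the episode lies at $\tau<0$, the inverse transform of the profile on that half-line returns $a^{-2}$ up to a constant factor. The conclusion is unchanged.

\subsection{Power-law modulations}

If the running part of $\Phi$ is proportional to $k^s$ with $s\neq1$, and $\Sigma\propto k^r$, then Eq.~\eqref{recon} gives
\be\label{lambda}
a\propto|\tau|^\lambda,\qquad \lambda=\frac{s-2-2r}{4(s-1)} .
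\ee
The universe expands if $\lambda<0$ and contracts if $\lambda>0$. For Eq.~\eqref{mainSP} we have $r=\frac52s-3$, and $\lambda=-1$ for every $n$.

Now take a quadratic clock in a contraction $a\propto|t|^p$ with $0<p<1$. Here $\nu=ma$, so $s=1/p$, and Eq.~\eqref{PhiA} gives $r=\frac12s-3$. The envelope $k^{5s/2-3}$ quoted for this case in~\cite{HP} belongs to the single-field approximation. The two scenarios declared indistinguishable there have envelopes that differ by the factor $k^{2s}$. For example, a phase $\propto k^3$ comes with the envelope $k^{9/2}$ for a sextic field during inflation, and with $k^{-3/2}$ for a quadratic field in a contraction with $p=1/3$.

\subsection{A direct coupling}

The clock models that are compared with data use a kinetic coupling $-\frac12(1+\phi/\Lambda)^2(\partial\chi)^2$, which can give a much larger signal~\cite{CNW,search}. There is a sum rule in this case too. We work at first order in $1/\Lambda$ and neglect metric perturbations. The mixing with $\delta\phi$ is proportional to $1/\Lambda$ and enters the power spectrum only at second order. The variable $a(1+\phi/\Lambda)\delta\chi$ then obeys the light-field equation with $\frac12\phi'^2$ replaced, at leading order in $\mu$, by
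\be
-\frac{\phi''+2\cH\phi'}{\Lambda}=\frac{a^2V_\phi}{\Lambda}\simeq\frac{\nu^2}{\Lambda}\sum_{l\ \rm odd}l^2\phi_l\cos l\bar\theta,
\qquad\text{where}\quad \phi=\sum_{l\ \rm odd}\phi_l\cos l\theta .
\ee
The $l$th harmonic resonates at the wavenumber $l\nu/2$. Stationary phase gives its amplitude as $B_l=(\nu|\phi_l|/\Lambda)\sqrt{2\pi l/|\nu'|}$. Label the resonance time by $k=\nu/2$. The fundamental has the phase $\widetilde\Phi=\bar\theta-2k\tau$, with $\widetilde\Phi_k=-2\tau$ and $\widetilde\Phi_{kk}=-4/\nu'$. By Parseval's identity and Eq.~\eqref{kin}, $\frac12\nu^2\sum_ll^2\phi_l^2=J\nu/a^2$. Hence
\be\label{recon2}
a^2=\frac{2\pi J}{\Lambda^2}\;\frac{k\,|\widetilde\Phi_{kk}|}{\sum_l l\,B_l^2},
\ee
again for any $V$. For a quadratic field in de Sitter space this reproduces the familiar envelope $B_1\propto k^{-3/2}$.

\section{Summary and Discussion}\label{sec:con}

We have computed the modulation of the scalar power spectrum by a heavy field with potential $|\phi|^n$ in the two-field theory, for all real $n\geq2$ and with all harmonics. Its amplitude is of order $\Omega\mu^{-3/2}$ for $n\neq4$, and of order $\Omega\mu^{-1}$ in the lines at $n=4$. For a general potential, the phase of the modulation gives the conformal time of each resonance, and the summed amplitudes give the scale factor at that time.

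The argument of~\cite{HP} against measuring the sign of $H$ is that the correlation functions are built from $H^2$. This applies to their overall size. The modulation, however, gives the scale factor at a range of times, and those times are ordered by their distance from freeze-out. This is enough to tell expansion from contraction.

The results have the following limits. Equation~\eqref{main} covers the whole evolution after $t_*$, at leading order in slow roll. At finite $\epsilon$ we have computed the imprint of a finite episode, subject to Eq.~\eqref{cond}, and we have not computed the spectrum when self-resonance violates that condition. As in~\cite{HP}, we have left out the mechanism that excites the field, which adds its own sharp-feature signal, and any later conversion of $\delta\phi$ into curvature. The sum rules assume that the form of the coupling is known. They do not cover a heavy field whose mass or kinetic term depends on the inflaton, for which the mimicry of~\cite{DRW} remains possible. Finally, the purely gravitational signal is much smaller than estimated in~\cite{HP}. Equation~\eqref{recon} is therefore mainly a statement of principle, and Eq.~\eqref{recon2} is the version more likely to be tested.

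\appendix

\section{Error estimates}

\subsection{The amplitude and phase of the heavy field}\label{app:avg}

Let $P(I,\theta)=\omega\,\partial_\theta\phi$ denote $\dot\phi$ as a function of the action and the angle. From $\dot\rho=-3HP^2$ and $P=\dot\theta\,\partial_\theta\phi+\dot I\,\partial_I\phi$ we get the exact equations
\be
\frac{d}{dt}\ln(a^3I)=3Hg,\qquad \dot\theta=\omega+3HP\,\partial_I\phi .
\ee
The functions $\phi$ and $g$ are even in $\theta$, and $P$ is odd. The variables $X=(I,H,\dot\chi)$ change only on the Hubble time scale. If $F(\theta,X)$ has zero mean in $\theta$, then $\tilde F=\int_0^\theta F\,d\theta$ is periodic, and
\be\label{ibp}
F=\frac{d}{dt}\Big(\frac{\tilde F}{\omega}\Big)-\dot X\cdot\partial_X\Big(\frac{\tilde F}{\omega}\Big)-\frac{3HP\,\partial_I\phi}{\omega}\,F .
\ee
The integral of such an $F$ over a Hubble time is therefore smaller than its naive size by a factor $1/\mu$. No derivative of $F$ with respect to $\theta$ is needed, so this applies to non-integer $n$.

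Taking $F=3Hg$ gives
\be
\frac{d}{dt}\Big[\ln(a^3I)-\frac{3H\tilde g}{\omega}\Big]
=-\frac{3\dot H\tilde g}{\omega}+9H^2I(1-g)\,\partial_I\Big(\frac{\tilde g}{\omega}\Big)-\frac{9H^2gP\,\partial_I\phi}{\omega}.
\ee
Since $\tilde g$ is odd and $\dot H=-\frac12(\dot\chi^2+P^2)$ is even, the right-hand side is odd in $\theta$ and has zero mean. Its size is $O(|H_*|/\mu)$, so by Eq.~\eqref{ibp} its integral is $O(\mu^{-2})$. Also $\tilde g=0$ at $t_*$. Hence $I=Ja^{-3}[1+3H\tilde g/\omega+O(\mu^{-2})]$, and
\be
\dot\theta-\omega(J/a^3)=3H\Big(\frac{I\,\partial_I\omega}{\omega}\,\tilde g+P\,\partial_I\phi\Big)+O(|H_*|/\mu).
\ee
The bracket is odd, so a third use of Eq.~\eqref{ibp} gives $\theta-\bar\theta=O(\mu^{-1})$. This proves Eq.~\eqref{adiab}.

For a monomial during inflation, scaling makes the constants the same in each e-fold, with $\mu$ replaced by the non-increasing local value $\mu x^q$. Summing first the errors in $I$ and then those in $\theta$ over $N=\ln(1/x)$ e-folds shows that the relative error in Eq.~\eqref{kin} is
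\be\label{long}
O\Big(\frac{(1+N)^2}{\mu x^q}\Big),
\ee
for as long as this quantity is small.

\subsection{The iteration of the mode equation}\label{app:born}

In the setting of section~\ref{sec:pert}, $H$ decreases and $H_0\leq H\leq\sqrt2H_0$. From $|\tau|=\int_a^\infty da/(a^2H)$ we get $aH_0\leq1/|\tau|\leq aH$. Together with $D'=4(\cH^3-|\tau|^{-3})-2\cH\phi'^2$, this gives
\be\label{Dbound}
0\leq D\leq\tfrac23a^2\rho,\qquad |D'|\leq C\cH a^2\rho,\qquad |W|\leq a^2\rho .
\ee
The quantity $\xi=\cH|\tau|-1\geq0$ tends to zero at late times and satisfies
\be
\frac{d\ln(1+\xi)}{dN}=\frac{\xi}{1+\xi}+\frac{d\ln H}{dN}.
\ee
So both $\int_N^\infty\xi(1+\xi)^{-1}dN$ and $\int_N^\infty\dot\phi^2/(2H^2)\,dN$ are at most $\ln(H/H_0)$. Since $\tau^2D=2\xi(2+\xi)$ and $\tau^2\phi'^2=(1+\xi)^2\dot\phi^2/H^2$, it follows that
\be\label{tail}
\int_\tau^0|\tilde\tau\,W(\tilde\tau)|\,d\tilde\tau\leq C\,\frac{\rho(\tau)}{H_0^2}.
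\ee
The same bound holds with $\phi'^2$ in place of $W$. It does not require $\phi$ to be oscillating.

Define $\tau_e$ by $x_e^{3+q}=\mu^{-2}$. Before this time $\mu x^q\geq\mu^{2/n}$, so the error~\eqref{long} is small and $\rho\leq C\rho_*x^{3+q}$. The mode is also still inside the horizon, because $x_e\geq\mu^{-2/3}$. At $\tau_e$ the right-hand side of Eq.~\eqref{tail} is $O(\Omega\mu^{-2})$.

For $\tau>\tilde\tau$, the retarded Green function built from $u_0$ is bounded by
$C\min(k^{-1},|\tilde\tau|)\,|u_0(\tau)/u_0(\tilde\tau)|$. Each iteration of the integral equation for $v_\chi/u_0$ therefore costs a factor
\be
C\int_{\tau_*}^0|W|\min(k^{-1},|\tau|)\,d\tau=O(\Omega/\mu),
\ee
where we used Eq.~\eqref{Dbound} before $\tau_e$ and Eq.~\eqref{tail} after it. All terms beyond first order sum to $O(\Omega^2\mu^{-2})$.

In the first-order term $2\,{\rm Im}\int Wu_0^2\,d\tau$ we have $|{\rm Im}\,u_0^2|\leq C|\tau|$, so the times after $\tau_e$ contribute $O(\Omega\mu^{-2})$. The same is true of the integral in Eq.~\eqref{sine}. Before $\tau_e$ we replace $u_0^2$ by $e^{-2ik\tau}/2k$ and integrate the term in $D$ by parts. By Eq.~\eqref{Dbound}, the error of the replacement and the whole $D$ term are both bounded by
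\be
\frac{C}{k^2}\Big(\sup a^2\rho+\int a^2\rho\,dN\Big)=O(\Omega\mu^{-2}).
\ee
This proves Eq.~\eqref{sine}.

Three steps lead from Eq.~\eqref{sine}, cut off at $\tau_e$, to Eq.~\eqref{main}. Inserting Eq.~\eqref{kin} costs $C\Omega\mu^{-2}\int_0^1x(1+N)^2dx$, by Eq.~\eqref{long}. Setting $H=H_*$ changes the amplitude by a relative $O(\Omega)$ and the phases by $O(\mu\Omega(1+N))$, in an integral of absolute size $O(\Omega/\mu)$, which costs $O(\Omega^2)$. Extending the resulting integral from $x_e$ to $0$ costs $C\Omega\mu^{-1}x_e^{2+q}=O(\Omega\mu^{-7/3})$.

\section{Some integrals}\label{app:int}

\paragraph{Stationary phase.}
Consider $\int fe^{i\mu h}dx$ with one non-degenerate stationary point $x_j$. Substitute $h-h(x_j)=\pm Z^2/2$ and put $F(Z)=f\,dx/dZ$. The constant $F(0)$ gives the usual term
\be
f(x_j)\sqrt{\frac{2\pi}{\mu|h_{xx}|}}\;\exp\Big[i\mu h(x_j)+\frac{i\pi}{4}\sgn h_{xx}\Big],
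\ee
up to Fresnel tails of size $|F(0)/(\mu Z_{\rm end})|$. After one integration by parts, the rest is bounded by $C/\mu$ times the supremum plus the total variation of $R=[F(Z)-F(0)]/Z$.

In Eq.~\eqref{main}, $f=x^{1+q}$ and $h=2\kappa x+2j(1-x^q)/q$. At the stationary point
\be
x_j^q=\Big(\frac\kappa j\Big)^s,\qquad h=2j\Big[1+\frac{(\kappa/j)^s-1}{s}\Big],\qquad h_{xx}=2j(1-q)x_j^{q-2},
\ee
which gives Eq.~\eqref{mainSP}. It remains to see that the remainder is uniform in $j$. For $q<1$ only finitely many $j$ have a stationary point. For $q>1$, $R$ equals $x_j^{1+q}/\kappa$ times a fixed function of $x/x_j$, whose size and variation grow quadratically at large argument. The remainder is thus $O(x_j^{q-1}/\mu)$, and the Fresnel tails are smaller. For the $j$ with no stationary point, $f/h_x$ is monotonic and bounded by $1/(2|\kappa-j|)$. Since $\sum|b_j|<\infty$, the remainders sum to $O(1/\mu)$.

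In Eq.~\eqref{jth} only two derivatives of $a$ are bounded uniformly in $\mu$, so $F$ has one bounded derivative and $|dR/dZ|\leq C/|Z|$. We bound the region $|Z|<\mu^{-1/2}$ directly and integrate by parts outside it. The remainder is $O(\mu^{-1}\ln\mu)$, which accounts for the logarithm in Eq.~\eqref{general}.

\paragraph{The coefficients $b_j$.}
With $z=\theta/c_n$, the normalized field obeys $y_z^2=\frac2n(1-|y|^n)$. It follows that $(y^2)_{zz}=(n+2)y_z^2-2$. The mean of $y_z^2$ is therefore $2/(n+2)$, and
\be\label{gy}
g=-\tfrac12(y^2)_{zz}.
\ee

For $n=4$, $y={\rm cn}(z,1/\sqrt2)$, whose nome is $e^{-\pi}$. The Fourier series of ${\rm sn}^2$~\cite{DLMF} gives
\be
y^2=\text{const}+8c_4^2\sum_{j\geq1}\frac{j\cos2j\theta}{\sinh\pi j}.
\ee

For $n=6$, $Y=y^2$ obeys $Y_z^2=\frac43Y(1-Y^3)$. Hence $Y=1/[3\wp(z+T/2)]$, where $\wp$ has invariants $g_2=0$, $g_3=4/27$ and periods $T=\pi/c_6$ and $Te^{i\pi/3}$. In one cell $Y$ has simple poles at $iT/(2\sqrt3)$ and $T/2+iT/\sqrt3$, with residues $-i\sqrt3/2$ and $+i\sqrt3/2$. Integrate $Ye^{2\pi ijz/T}$ around the cell and write $\varrho=e^{-\pi/\sqrt3}$. The Fourier coefficient $Y_j$ satisfies
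\be
\big[1-(-\varrho)^{3j}\big]Y_j=\sqrt3\,c_6\,\varrho^j\big[1-(-\varrho)^j\big],
\ee
so that
\be
y^2=\text{const}+2\sqrt3\,c_6\sum_{j\geq1}\frac{\cos2j\theta}{2\cosh(\pi j/\sqrt3)+(-1)^j}.
\ee
Inserting the two series into Eq.~\eqref{gy} gives Eq.~\eqref{b46}.

\end{document}
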